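# Synchronizing Directed Networks by Self-Tuning Edges

Claude

*Autonomous unpublished manuscript*

*Abstract*—Let every edge of a network raise its own weight at a rate set by the error across it. We prove that this classical rule synchronizes nonlinear nodes, with finite limit weights, on every directed graph that has a spanning tree, and also under arbitrary switching among such graphs. No balance condition, dwell time, or knowledge of the graph is needed. For solutions with bounded errors, we determine exactly which adaptation functions can be used together. We also show that mixing any two different power laws can make a network diverge exponentially.

## I. INTRODUCTION

In neural circuits, vehicle formations and sensor arrays, influence often runs one way only, and no unit knows how the whole system is wired. If such units are to move together, each must work out from its own measurements how strongly to follow its neighbors.

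A standard model with $m\ge2$ identical nodes is

$$\dot x_i=f(x_i,t)+\sum_{j\ne i}\sigma_{ij}(t)\,a_{ij}\,\Gamma(x_j-x_i),\qquad i=1,\dots,m.\tag{1}$$

Here $x_i\in\mathbb R^n$, $\Gamma$ is the inner coupling matrix, and $a_{ij}\ge0$ is the weight of the edge $j\to i$. The indicator $\sigma_{ij}(t)\in\{0,1\}$ tells whether this edge is present. A solution *synchronizes* if $x_i(t)-x_j(t)\to0$ for all $i,j$. The usual hypothesis on the nodes is the QUAD condition: for some inner product and some $\alpha,\eta>0$,

$$\langle x-y,f(x,t)-f(y,t)\rangle\le\alpha\langle x-y,\Gamma(x-y)\rangle-\eta|x-y|^2.\tag{2}$$

Under conditions of this type, a fixed network with a spanning tree synchronizes once all weights are multiplied by a large common factor [1], [2]. In [3], that factor was tuned on line from the errors of all nodes. Local tuning was studied in [4] with one gain per node, and in [5], [6] with one gain per edge. The edge rule is

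$$\dot a_{ij}=\sigma_{ij}(t)\,g_{ij}(x_j-x_i),\qquad a_{ij}(0)\ge0,\tag{3}$$

typically with $g_{ij}(v)=\kappa_{ij}|\Gamma v|^p$. Its convergence has been proved in several settings for undirected networks with symmetric weights [5]–[9].

On a directed graph, the usual Lyapunov function is built from a left eigenvector of the coupling matrix, and (3) keeps changing that vector. Moreover, raising a weight can destabilize a directed network. Existing results therefore modify the rule. In [10]–[12], each node carries a single gain, so the ratios between its incoming weights are frozen. In [13], [14], only the edges of a known spanning tree adapt, and they also use errors from neighboring tree edges. Closest to (3) is [15], where the rates are divided by the entries of the initial left eigenvector in order to keep it invariant. This needs global information, and the invariance relies on both directions of each link being adapted. To our knowledge, the following question has remained open even for a fixed graph and $p=2$.

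**Does the edge rule (3), unmodified, synchronize every directed network that has a spanning tree, and do its weights stay finite?**

We show that it does. The result covers all QUAD nodes when $\Gamma=I$, and all Lipschitz QUAD nodes when $\Gamma$ is any positive semidefinite matrix. The exponent $p>0$ and the rates $\kappa_{ij}>0$ are arbitrary, and the graph and its root may change in any measurable way. We also find a necessary and sufficient condition on the adaptation functions.

Section II contains the convergence theorem. Section III characterizes the admissible adaptation functions, and Section IV gives the diverging networks. Section V treats examples. Sections VI and VII discuss the hypotheses and summarize the results.

## II. SYNCHRONIZE DIRECTED NETWORKS BY THE EDGE RULE

Fix an inner product $\langle u,v\rangle=u^\top Pv$ with norm $|\cdot|$. Let $\Gamma\ne0$ be self-adjoint and positive semidefinite for it, with distinct positive eigenvalues $\gamma_1<\dots<\gamma_d$. Decompose each vector orthogonally as $v=v^0+v^1+\dots+v^d$, where $\Gamma v^0=0$ and $\Gamma v^l=\gamma_lv^l$, and put

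$$[v]=\max_{1\le l\le d}|v^l|.$$

This seminorm is equivalent to $|\Gamma v|$ and to $\langle v,\Gamma v\rangle^{1/2}$.

The map $f$ is continuous in $x$, measurable in $t$, and bounded on bounded sets. The $g_{ij}$ are continuous and the $\sigma_{ij}$ are measurable. Solutions are locally absolutely continuous, and differential relations hold almost everywhere. A *gauge* is a continuous nondecreasing function $\phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$.

*Assumption 1:* For almost every $t$, the graph with edges $\{j\to i:\sigma_{ij}(t)=1\}$ has a directed spanning tree.

*Assumption 2:* There are $\theta,\lambda>0$ such that, with $v=x-y$ and $F=f(x,t)-f(y,t)$,

$$\begin{aligned}\langle v^l,F\rangle&\le\theta|v^l|\,([v]+|v^0|),\qquad l=1,\dots,d,\\ \langle v^0,F\rangle&\le|v^0|\,(\theta[v]-2\lambda|v^0|).\end{aligned}\tag{4}$$

*Assumption 3:* There are a gauge $\phi$ and constants $\kappa,K\ge1$ such that

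$$\kappa^{-1}\phi([v])\le g_{ij}(v)\le\kappa\phi([v]),\qquad \phi(2r)\le K\phi(r),\qquad \Phi(r):=\int_0^r\frac{\phi(u)}{u}\,du<\infty.$$

For $\Gamma=I$, Assumption 2 is equivalent to (2). For general $\Gamma$, it follows from (2) if $f$ has a Lipschitz constant $\ell$ in $x$. Indeed, the first line of (4) is then immediate. For the second, split

$$F=\{f(y+v^0,t)-f(y,t)\}+\{f(x,t)-f(y+v^0,t)\},\tag{5}$$

which gives $\langle v^0,F\rangle\le-\eta|v^0|^2+\ell d\,[v]\,|v^0|$.

Assumption 3 holds for $g_{ij}(v)=\kappa_{ij}|\Gamma v|^p$ with any $p>0$ and $\kappa_{ij}>0$. It also allows bounded gauges such as $r/(1+r)$.

Two absolutely continuous functions have equal derivatives almost everywhere on the set where they agree. Hence the largest, or the $k$th largest, of finitely many such functions can be differentiated through any function that realizes it. We use this fact throughout.

We start with a comparison system that has one pinned state.

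*Proposition 1:* Let $w_0\equiv0$, and let $w_1,\dots,w_N\ge0$ be absolutely continuous on $[s,s']$ with

$$\dot w_i\le\sum_{j=0}^Nc_{ij}(t)(w_j-w_i)+\beta(t),\qquad i=1,\dots,N,$$

where $\beta\ge0$ is integrable, $c_{ij}\ge0$, and $\sum_jc_{ij}\le H$. Let $0<\delta\le1$. Suppose that, for almost every $t$ and every nonempty $U\subseteq\{1,\dots,N\}$, there are $i\in U$ and $j\in\{0,\dots,N\}\setminus U$ with $c_{ij}(t)\ge\delta H$. Then, with $\nu=(\delta/4)^N$,

$$\max_iw_i(s')\le2e^{-\nu H(s'-s)}\max_iw_i(s)+2\int_s^{s'}\beta\,dt.$$

*Proof:* Arrange $w_1,\dots,w_N$ as $u_1\ge\dots\ge u_N$. Give the state $0$ the rank $N+1$, with $u_{N+1}=0$. Put $\rho=\delta/4$ and

$$W=\sum_{k=1}^N\rho^{k-1}u_k,\qquad\text{so that}\qquad u_1\le W\le2u_1.$$

Bound $\dot W$ by the hypothesis, and write each $w_j-w_i$ as a signed sum of gaps $u_k-u_{k+1}$. Consider the coefficient of the $k$th gap.

Negative contributions come from $\operatorname{rank}i\le k<\operatorname{rank}j$. Taking for $U$ the states of rank at most $k$, we find one contribution that is at most $-\delta H\rho^{k-1}$. Positive contributions require $\operatorname{rank}i>k$, so their total is at most

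$$H\sum_{k'>k}\rho^{k'-1}\le2H\rho^k=\tfrac12\delta H\rho^{k-1}.$$

The gaps are nonnegative and add up to $u_1$. Thus

$$\dot W\le-\tfrac12\delta H\rho^{N-1}u_1+2\beta\le-\nu HW+2\beta,$$

and integration gives the claim. ∎

*Remark 1:* Proposition 1 is a time-varying form of the fact that one pinned node makes an irreducible coupling matrix stable [3, Sec. II]. The left eigenvector used there is replaced by geometric weights on the ordered values, a device found in [16]. Exponential contraction of linear consensus systems under uniform connectivity is known [17]. We have included a proof to obtain the exact form needed below.

### A. Estimate the Diameter of the Network

From now on in this section, Assumptions 1–3 hold. Constants depend only on $m,\Gamma,\theta,\lambda,\kappa,K$ and on any parameter displayed. Put $N=m(m-1)$ and $L=\theta+\theta^2/\lambda$. Along a solution of (1), (3), define

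$$D=\max_{i,j}[x_i-x_j],\qquad Z=\frac\lambda\theta\max_{i,j}|x_i^0-x_j^0|,\qquad R=\max\{D,Z\},$$

$$V=\Phi(R),\qquad M=\sum_{i\ne j}a_{ij}.$$

Fix $l\ge1$ and let $w_{ij}=|x_i^l-x_j^l|$. Where $w_{ij}>0$, the unit vector $\xi=(x_i^l-x_j^l)/w_{ij}$ satisfies

$$\langle\xi,x_k^l-x_i^l\rangle\le w_{kj}-w_{ij},\qquad-\langle\xi,x_k^l-x_j^l\rangle\le w_{ik}-w_{ij}.$$

Together with (4), this gives

$$\dot w_{ij}\le\gamma_l\sum_{k\ne i}\sigma_{ik}a_{ik}(w_{kj}-w_{ij})+\gamma_l\sum_{k\ne j}\sigma_{jk}a_{jk}(w_{ik}-w_{ij})+LR.\tag{6}$$

Inequality (6) also holds where $w_{ij}=0$, because its right side is then nonnegative. The two sums form the familiar generator of a pair of random walks, which we shall stop when they meet.

At indices realizing $D$, both sums are nonpositive. The components $x_i^0$ receive no coupling. Hence

$$\dot D\le LR,\qquad\dot Z\le\lambda D-2\lambda Z.\tag{7}$$

It follows that

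$$\dot R\le LR,\qquad\text{and}\qquad\dot R\le-\lambda R\ \text{ on }\{Z\ge D\}.\tag{8}$$

By (8), $R$ is bounded on bounded time intervals, and so are the weights and the coupling terms. Adding the inequalities (4) gives $\langle x,f(x,t)-f(0,t)\rangle\le\text{const}\cdot|x|^2$. By Gronwall's inequality, every solution therefore extends to $[0,\infty)$.

If $R$ vanishes at some time, it stays zero by (8) and the weights stop changing. It is thus enough to work on the time interval where $R>0$.

Ignoring directions, any two nodes are joined by a path of fewer than $m$ present edges. So some present edge has $[x_j-x_i]\ge D/m$. Assumption 3 now yields

$$\kappa^{-1}K^{-\lceil\log_2m\rceil}\phi(D)\le\dot M\le N\kappa\,\phi(R).\tag{9}$$

Since $\dot V=\phi(R)\dot R/R$, (8) and (9) give a constant $C_1$ with

$$\dot V\le L\phi(R),\qquad\dot V+\lambda\phi(R)\le(L+\lambda)\phi(D)\le C_1\dot M.\tag{10}$$

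Consequently,

$$V(t)+\lambda\int_0^t\phi(R)\,ds\le V(0)+C_1M(t).\tag{11}$$

Integrating $\phi(u)/u$ over $[R/2,R]$ also shows that

$$\phi(R)\le2KV.\tag{12}$$

### B. Control the Total Weight by the Weak Edges

The next proposition says that the total weight cannot grow much unless the weak edges grow too. If their errors are small, we may treat these edges as strong, and the network contracts. If their errors are not small, their weights increase. It is essential that $c$ below does not depend on $\varepsilon$.

*Proposition 2:* There is a constant $c>0$, and for each $\varepsilon\in(0,1]$ a constant $Q(\varepsilon)\ge1$, with the following property. Let $S$ be a set of ordered pairs of distinct nodes, put $M_S=\sum_{(i,j)\in S}a_{ij}$, and let $\mu\ge\max\{Q(\varepsilon),V(0)\}$. Suppose that on $[s,s']$ we have $R>0$, $M\le\mu$, and $a_{ij}\ge\varepsilon\mu$ for all $(i,j)\notin S$. Then

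$$c\,\{M(s')-M(s)\}\le V(s)+Q(\varepsilon)\{1+M_S(s')\}.\tag{13}$$

*Proof:* *Step 1: strengthen the weak edges.* Define

$$b_{ik}=\sigma_{ik}\max\{a_{ik},\varepsilon\mu\},\qquad\zeta=\max_{(i,k)\in S}\sigma_{ik}[x_k-x_i],\qquad H=2m\gamma_d\mu,$$

with $\zeta=0$ if $S$ is empty. The difference $b_{ik}-\sigma_{ik}a_{ik}$ lies in $[0,\sigma_{ik}\mu]$ and vanishes outside $S$. Also, $|w_{kj}-w_{ij}|\le w_{ik}$ and $|w_{ik}-w_{ij}|\le w_{jk}$. So (6) remains true with $b$ in place of $\sigma a$, provided that $LR$ is replaced by

$$\beta=LR+H\zeta.$$

Regard the $N$ pairs $(i,j)$ with $i\ne j$ as states, and merge all pairs $(i,i)$ into the pinned state $0$. The coefficients in each row then add up to at most $H$.

Take a spanning tree at time $t$. Starting from any pair, move the first entry from child to parent until it reaches the root, and then do the same with the second entry. Stop as soon as the entries agree. This leads to the state $0$, and every move has coefficient at least

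$$\gamma_1\varepsilon\mu=\delta H,\qquad\delta=\frac{\varepsilon\gamma_1}{2m\gamma_d}.$$

Such a path must leave any set $U$ in which it starts. Hence Proposition 1 applies for every $l\ge1$.

Put $T=(\ln8)/\nu$ and $h=T/H$. The number $T$ depends on $\varepsilon$ but not on $\mu$. We take $Q(\varepsilon)$ so large that $Lh\le1/16$ and $\lambda h\le1/2$. Consider an interval $I=[t,t+h]\subseteq[s,s']$, and write $r=R(t)$. By (8), $R\le3r/2$ on $I$. Proposition 1 gives

$$D(t+h)\le\frac r4+3Lhr+2H\int_I\zeta\le\frac r2+2H\int_I\zeta.\tag{14}$$

*Step 2: one short interval.* With $c_0=\lambda/(4K^2)$, we claim that

$$V(t+h)-V(t)+c_0\int_I\phi(R)\le C_2(\varepsilon)\{M_S(t+h)-M_S(t)\}.\tag{15}$$

Suppose first that $2H\int_I\zeta\le r/4$. Then $D(t+h)\le3r/4$ by (14). By (7), $\dot Z\le\frac32\lambda r-2\lambda Z$ on $I$, so

$$Z(t+h)\le\tfrac34r+\tfrac14re^{-2\lambda h}\le(1-\lambda h/4)\,r.$$

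Therefore $R(t+h)\le(1-\lambda h/4)r$, and

$$V(t)-V(t+h)\ge\frac{\lambda h}4\phi(r/2)\ge c_0h\,\phi(2r)\ge c_0\int_I\phi(R).$$

As $M_S$ is nondecreasing, (15) follows.

Suppose instead that $2H\int_I\zeta>r/4$. With $\chi=1/(16T)$, this reads $\int_I\zeta>2\chi rh$. Since $\zeta\le2r$, the subset of $I$ on which $\zeta\ge\chi r$ has measure at least $\chi h/2$. On that subset, $\dot M_S\ge\kappa^{-1}\phi(\chi r)$. Repeated use of $\phi(2u)\le K\phi(u)$ gives

$$M_S(t+h)-M_S(t)\ge\frac{\chi h}{2\kappa}\phi(\chi r)\ge\frac{\chi}{2\kappa}K^{-\lceil\log_2(2/\chi)\rceil}\int_I\phi(R).$$

By (10), the left side of (15) is at most $(L+c_0)\int_I\phi(R)$. So (15) holds in this case too.

*Step 3: summation.* Cut $[s,s']$ into consecutive intervals of length $h$ and a last piece of length less than $h$. On the last piece, (11) and (12) give $\phi(R)\le2K(1+C_1)\mu$. The integral of $\phi(R)$ over it is thus at most $K(1+C_1)T/(m\gamma_d)$, which is independent of $\mu$.

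Add (15) over the other intervals and use $V\ge0$. After enlarging $Q(\varepsilon)$, we obtain

$$c_0\int_s^{s'}\phi(R)\le V(s)+Q(\varepsilon)\{1+M_S(s')\}.$$

By (9), this implies (13) with $c=c_0/(N\kappa)$. ∎

### C. Synchronize the Network With Finite Weights

*Theorem 1:* Under Assumptions 1–3, every solution of (1), (3) extends to $[0,\infty)$ and synchronizes. Every weight has a finite limit, and

$$\lim_{t\to\infty}\sum_{i\ne j}a_{ij}(t)\le C\Big\{1+\sum_{i\ne j}a_{ij}(0)+\Phi(R(0))\Big\},\tag{16}$$

where $C$ depends only on $m,\Gamma,\theta,\lambda,\kappa,K$. In particular, $C$ does not depend on the graphs or on the switching.

*Proof:* Choose $\Lambda>1$ with

$$c(\Lambda-1)>C_1+3.\tag{17}$$

Put $\varepsilon_0=1$, and for $k=0,\dots,N$ define successively

$$Q_k=Q(\varepsilon_k\Lambda^{-k-1}),\qquad\varepsilon_{k+1}=\min\{\varepsilon_k,\,1/(NQ_k)\}.$$

These numbers do not depend on the solution. Let

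$$\mu_0=\max\{M(0),V(0),Q_0,\dots,Q_N\},\qquad\mu_k=\Lambda^k\mu_0.$$

We claim that $M(t)\le\mu_{N+1}$ for all $t$.

Suppose not. For $k=0,\dots,N+1$, let $t_k$ be the first time at which $M=\mu_k$. Since $M$ still grows after $t_{N+1}$, we have $R>0$ on $[0,t_{N+1}]$. Define

$$S_k=\{(i,j):i\ne j,\ a_{ij}(t_k)<\varepsilon_k\mu_0\}.$$

The weights are nondecreasing and the $\varepsilon_k$ are nonincreasing, so $S_0\supseteq\dots\supseteq S_{N+1}$. There are only $N$ pairs. Hence $S_k=S_{k+1}=:S$ for some $k\le N$.

On $[t_k,t_{k+1}]$, all weights outside $S$ are at least $\varepsilon_k\mu_0$, and all weights in $S$ are below $\varepsilon_{k+1}\mu_0$. Apply Proposition 2 on this interval with $\mu=\mu_{k+1}$ and $\varepsilon=\varepsilon_k\Lambda^{-k-1}$. By (11), $V(t_k)\le(1+C_1)\mu_k$. Therefore

$$c(\Lambda-1)\mu_k\le(1+C_1)\mu_k+Q_k+Q_kN\varepsilon_{k+1}\mu_0\le(C_1+3)\mu_k,$$

which contradicts (17). This proves the claim and (16). Being monotone, the weights converge.

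Now (11) shows that $\int_0^\infty\phi(R)\,dt<\infty$. By (8), $R(s)\ge e^{-L}R(t)$ for $s\in[t-1,t]$. Hence

$$\phi\big(e^{-L}R(t)\big)\le\int_{t-1}^t\phi(R)\,ds\to0,$$

and so $R(t)\to0$. ∎

*Remark 2:* Apart from the extension of solutions, (4) was used only at the pairs $x=x_i(t)$, $y=x_j(t)$. The conclusions therefore hold for every solution on $[0,\infty)$ that stays in a set on which (4) is valid.

## III. CHARACTERIZE THE ADMISSIBLE ADAPTATION FUNCTIONS

Assumption 3 makes three demands: the laws of different edges are comparable, the gauge is doubling, and $\Phi$ is finite. Near zero, each of them is necessary.

Let $\mathcal F$ be a nonempty family of gauges, and let each edge use $g_{ij}(v)=\phi_{ij}([v])$ with some $\phi_{ij}\in\mathcal F$. Call $\mathcal F$ *admissible* if, in every such network satisfying Assumptions 1 and 2, every solution with $\sup_{t\ge0}\max_{i,j}|x_i-x_j|<\infty$ synchronizes and has bounded weights.

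*Theorem 2:* The family $\mathcal F$ is admissible if and only if, for all $\phi,\psi\in\mathcal F$, possibly equal,

$$\int_0^1\frac{\phi(r)}r\,dr<\infty\qquad\text{and}\qquad\limsup_{r\downarrow0}\frac{\psi(2r)}{\phi(r)}<\infty.\tag{18}$$

If (18) fails, some fixed acyclic network with at most six scalar nodes has bounded states and an unbounded weight.

*Proof:* Assume (18), and take a solution with $D(t)\le\bar r$ for all $t$, where $\bar r>0$. The network uses finitely many gauges; let $\phi$ be one of them. By (18), monotonicity and continuity, the ratios $\phi_{ij}(r)/\phi(r)$, $\phi(r)/\phi_{ij}(r)$ and $\phi(2r)/\phi(r)$ are bounded on $(0,\bar r]$. Replace each $\phi_{ij}(r)$ by $\phi_{ij}(\min\{r,\bar r\})$. The given solution still solves the new system, which satisfies Assumption 3. So Theorem 1 applies.

For the converse, take $n=1$ and $\Gamma=1$. Suppose the integral in (18) diverges for some $\phi$. Take $f=0$, a single edge $1\to2$ with gauge $\phi$, and $x_1\equiv0$, $x_2(0)=1$. Then $0<x_2\le1$. If $a_{21}\le\bar a$ for all $t$, then $x_2(t)\ge e^{-\bar at}$, and

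$$\bar a\ge\int_0^\infty\phi(e^{-\bar at})\,dt=\frac1{\bar a}\int_0^1\frac{\phi(r)}r\,dr=\infty.$$

Hence $a_{21}$ is unbounded.

Suppose now that the integrals are finite but the second condition fails for some $\phi,\psi$. Choose $1>r_1>r_2>\dots\to0$ with $\phi(r_k)\le2^{-k}\psi(2r_k)$. Let $r(t)$ start at $1$ and obey $\dot r=-r$, except that it rests at each level $r_k$ for a time $1/\psi(2r_k)$. Then

$$a(t):=\int_0^t\phi(r(s))\,ds\le\Phi(1)+1,\qquad\int_0^\infty\psi(2r(s))\,ds=\infty.$$

Define

$$f(x,t)=\frac{\dot r(t)}{r(t)}\,x+a(t)\max\{-r(t),\min\{x,r(t)\}\}.$$

This map has Lipschitz constant at most $\Phi(1)+2$, so Assumption 2 holds.

Take the nodes $-2,-1,0,1,2$ and a sixth node $*$. The edges $0\to1\to2$ and $0\to-1\to-2$ use $\phi$. The edges $2\to*$ and $-2\to*$ use $\psi$. All weights start at zero. Substitution shows that

$$x_k(t)=k\,r(t),\qquad x_*(t)=0$$

gives a solution. Its first four weights equal $a(t)$, and the other two equal $\int_0^t\psi(2r(s))\,ds$, which is unbounded. ∎

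## IV. DIVERGENCE UNDER TWO DIFFERENT EXPONENTS

In the examples of Section III, it is the weights that fail to converge. A mismatch between the laws can also destroy synchronization itself.

Consider scalar nodes $0,1,\dots,m$ with $f(x)=x$, $\Gamma=1$, and a leader $x_0\equiv0$. The forward edges $k-1\to k$, $1\le k\le m$, have weights $a_k$. The backward edges $k\to k-1$, $2\le k\le m$, have weights $b_k$. With $y_k=x_k-x_{k-1}$, the system is

$$\dot x_k=x_k-a_ky_k+b_{k+1}y_{k+1},\qquad\dot a_k=|y_k|^p,\qquad\dot b_k=|y_k|^q.\tag{19}$$

Terms belonging to nonexistent edges are omitted, and all weights start at $1$. For $p=q$, Theorem 1 gives $x_k\to0$ for every $m$ and all initial states.

*Theorem 3:* For any $0<p<q$ there are $m$ and $X_0$ such that every solution of (19) with $0<x_1(0)<\dots<x_m(0)=X$ and $X\ge X_0$ satisfies

$$x_m(t)\ge\tfrac12Xe^t\qquad\text{for all }t\ge0.$$

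*Proof:* Let $X\ge1$. Below, $C$ denotes constants independent of $t$ and of the initial states. The differences satisfy

$$\dot y_k=(1-a_k-b_k)y_k+a_{k-1}y_{k-1}+b_{k+1}y_{k+1}.$$

The off-diagonal coefficients are nonnegative, so $y_k\ge0$. Then $\dot x_m\le x_m$, and

$$0\le y_k\le x_k\le Y(t):=Xe^t.$$

In particular, the solution exists for all $t\ge0$. Put

$$A_k=\int_0^ta_ky_k\,ds,\qquad B_k=\int_0^tb_ky_k\,ds,\qquad J_k=\int_0^ty_k\,ds.$$

Since $a_1\le1+Y^p/p$, we have $A_1\le CY^{p+1}$. Integrating (19) gives

$$B_{k+1}\le A_k+Y,\qquad1\le k<m.\tag{20}$$

Next we bound $A_k$ in terms of $B_k$ for $k\ge2$. Write $\tau=1+t$, $\omega=p/q$ and $z=\max\{1-q,0\}$. Hölder's inequality, for Lebesgue measure together with one unit atom, gives $a_k\le\tau^{1-\omega}b_k^\omega$.

Also $y_k\le1+Y^zy_k^q$, so $J_k(s)\le\tau Y(t)^zb_k(s)$ for $s\le t$. Multiplying by $y_k(s)$ and integrating gives $J_k^2\le2\tau Y^zB_k$. A second use of Hölder's inequality now yields

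$$A_k\le\tau B_k^\omega J_k^{1-\omega}\le2\tau^2B_k^{\vartheta}\,Y^{(1-\vartheta)z},\qquad\vartheta=\frac{1+\omega}2<1.\tag{21}$$

Fix $\alpha_*\in(z,1)$. Since $Y\ge e^t$, we have $\tau^2\le CY^{(1-\vartheta)(\alpha_*-z)}$. Define

$$\alpha_1=p+1,\qquad\alpha_{k+1}=\vartheta\alpha_k+(1-\vartheta)\alpha_*.$$

This sequence decreases to $\alpha_*$. Let $m$ be the first index with $\alpha_m<1$. As $\alpha_k\ge1$ for $k<m$, induction with (20) and (21) gives $A_k\le CY^{\alpha_k}$ for all $k\le m$. Finally, $\dot x_m=x_m-\dot A_m$, so

$$e^{-t}x_m(t)=X-e^{-t}A_m(t)-\int_0^te^{-s}A_m(s)\,ds\ge X-CX^{\alpha_m}.$$

The right side is at least $X/2$ for large $X$. ∎

*Remark 3:* Theorems 1 and 3 settle the case of power laws $g_{ij}(v)=\kappa_{ij}|\Gamma v|^{p_{ij}}$. A set of allowed exponents guarantees synchronization of all networks satisfying Assumptions 1 and 2 if and only if it consists of a single number. The rates $\kappa_{ij}$ need no coordination.

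## V. EXAMPLES

Assumption 1 is in force in both examples.

### A. Lorenz Oscillators Coupled Through One Variable

Write the state of a node as $(x,y,z)$. Let

$$f=\big(\alpha(y-x),\ \varrho x-y-xz,\ xy-bz\big)^\top,\qquad\Gamma=\operatorname{diag}\{1,0,0\},\qquad P=I,$$

with $\alpha,\varrho,b>0$, and let Assumption 3 hold. Whatever the weights are,

$$\frac d{dt}\{y_i^2+(z_i-\varrho)^2\}\le-2y_i^2-b(z_i-\varrho)^2+b\varrho^2,$$

$$\frac d{dt}\max_i|x_i|\le\alpha\big(\max_i|y_i|-\max_i|x_i|\big).$$

So all states remain in a bounded box, and the solution exists for all time. On this box $f$ is Lipschitz. For two states with the same first coordinate, $\langle v^0,F\rangle=-v_2^2-bv_3^2$. By the splitting (5), condition (4) holds on the box. Remark 2 then gives synchronization with finite weights from every initial state.

### B. Linear Agents

Let $\dot x_i=Ax_i+Bu_i$, with $(A,B)$ stabilizable and $B\ne0$. Let $P>0$ solve $A^\top P+PA-PBB^\top P+I=0$. The edge protocol analyzed in [8] for undirected graphs is

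$$u_i=\sum_{j\ne i}\sigma_{ij}a_{ij}B^\top P(x_j-x_i),\qquad\dot a_{ij}=\sigma_{ij}\kappa_{ij}\|B^\top P(x_j-x_i)\|_2^2.$$

Here $\Gamma=BB^\top P$ and $\langle v,Av\rangle=\frac12\langle v,\Gamma v\rangle-\frac12v^\top v$. So (2) holds with a Lipschitz $f$, and Assumption 3 holds with $\phi(r)=r^2$. By Theorem 1, the same protocol works on directed graphs.

## VI. DISCUSSION

Pinning control is a special case of Theorem 1. Add a reference trajectory $\dot s=f(s,t)$ as an extra node that receives nothing, and join it by one adaptive edge to a root of the current graph. The enlarged graph has a spanning tree, so $x_i(t)-s(t)\to0$ for all $i$. Only the pinned node needs to measure $s(t)$.

For a fixed graph, a spanning tree is necessary: otherwise there are two disjoint groups that receive no input, and with $f=0$ they can rest at different values. For a switching graph, it is not enough that the union over each period has a spanning tree. To see this, take $f(x)=x$, $x_0\equiv0$, $x_1(0),x_2(0)>0$, and give $a_{12},a_{21}$ the same law and initial value. On alternate unit intervals, use the edge $0\to1$ alone and the two edges $1\leftrightarrow2$ alone. The quantity $e^{-t}x_2$ is constant in the first phase and loses at most half of its value in the second. So $x_2$ grows by a factor of at least $e^2/2$ per period.

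The constant in (16) must grow at least exponentially with the number of nodes. In the chain (19), use instead $\dot a_k=y_k^2$ and $\dot b_k=2y_k^2$, with zero initial weights and small increasing positive initial states. Then $b_k=2a_k$, and $U=\sum_{k=1}^m2^{k-1}x_k$ satisfies

$$\dot U=U-a_1x_1,\qquad U\ge(2^m-1)x_1.$$

Theorem 1 gives $U\to0$, which forces $\lim_{t\to\infty}a_1>2^m-1$.

Two points are left open. The constant produced by our proof is far larger than this lower bound, and we do not know its best order. Also, when $\Gamma$ is not a multiple of the identity and $f$ is not Lipschitz, Assumption 2 asks for more than (2). We have not decided whether (2) alone suffices in that case.

## VII. CONCLUSION

The edge rule needs neither symmetry nor information about the graph. For nodes satisfying Assumption 2, it synchronizes every directed network that has a spanning tree at almost every instant, with a bound on the weights that is uniform in the switching. What the edges must share is the order of magnitude of their adaptation function. Condition (18) states this requirement exactly for solutions with bounded errors, and any mismatch between two power laws can cause exponential divergence.
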